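# Microstates, Action Quantization, and Time Parametrization in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floyd argued, for one coordinate, that Jacobi's theorem $t-\tau=\partial_EW$ parametrizes time even at a quantized energy. We treat $\mathbb R^d$, $d\ge2$, without separation of variables. A bound state has a microstate if and only if it has no bounded nodal domain. Every bound state has one outside finitely many arbitrarily small balls. Milne quantization, $J=2\pi\hbar n$, holds for every global microstate, although $n$ may now depend on the microstate. For a class of potentials containing all sums of a polynomial and a Coulomb term, Jacobi's theorem with fixed initial values is well posed: time exists, is unique, and is Lipschitz continuous. A smooth planar potential shows that this last statement needs a hypothesis.

## 1 Introduction

The Hamilton–Jacobi representation describes a stationary state by an amplitude $R>0$ and a real quantum reduced action $W$. They obey the quantum stationary Hamilton–Jacobi equation (QSHJE) [2],

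$$
\frac{|\nabla W|^2}{2m}+V-E=\frac{\hbar^2}{2m}\frac{\Delta R}{R},\qquad \nabla\cdot(R^2\nabla W)=0. \tag{1}
$$

Equivalently, $\Psi=Re^{iW/\hbar}$ is a solution without zeros of the Schrödinger equation $H\Psi=E\Psi$. Below, "solution" refers to this linear equation and implies no condition at infinity.

A *microstate* of a real solution $\psi\not\equiv0$ is a pair $(R,W)$ obeying (1), with $W$ nonconstant and $\psi=R\sin(W/\hbar)$. To give a microstate on $\mathbb R^d$ is thus to give a *partner*: a real solution $\chi$ that is not a multiple of $\psi$ and shares no zero with it. Then $\Psi=\chi+i\psi$.

For $d=1$, constancy of the Wronskian makes every independent solution a partner. The action variable

$$
J=2(\sup W-\inf W) \tag{2}
$$

of a bound state is an integer multiple of $2\pi\hbar$, as Milne found [3]. Faraggi and Matone objected to differentiating $W$ with respect to a discrete energy [4]. Floyd's reply [1] was to hold the initial values of $W$ fixed and move $E$ through non-normalizable "virtual" states. He argued that the resulting time is well posed in Hadamard's sense, and examined the oscillator and the square well.

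For $d\ge2$ even the existence of microstates was unsettled. Floyd [5] gave evidence that bound states have uncountably many, and asserted that the action variable remains quantized. Brown [6] pointed out that the first claim had not been demonstrated. Bouda and Mohamed Meziane [7] wrote $W$ as the arctangent of a ratio of two solutions and counted parameters in separable problems. That formula is singular at common zeros, which it does not exclude. Poirier's nodeless decomposition of stationary states [8] is one-dimensional.

Our goal is to settle existence, quantization and time parametrization for $d\ge2$. We assume that $V$ is real, that $|q|V$ is locally bounded, and that $V$ is bounded below for $|q|\ge1$. Equations hold weakly, for continuous functions in $H^1_{\rm loc}$. Let $\Sigma\le\infty$ be the bottom of the essential spectrum of $H$. A *bound state* is a nonzero real solution in $L^2$ with $E<\Sigma$. The *nodal domains* of $\psi$ are the components of the complement of $Z=\{\psi=0\}$.

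**Theorem 1.** *Let $\psi\not\equiv0$ be a real solution with $E<\Sigma$.*

*(a) $\psi$ has a microstate on $\mathbb R^d$ if and only if it has no bounded nodal domain. Its partners then span an infinite-dimensional space, and every locally constant choice of signs on $Z$ is realized by a partner.*

*(b) Let $\psi$ be a bound state with $b$ bounded nodal domains. There are $b$ points with the following property. For every $\varepsilon>0$, some solution $\chi+i\psi$ on $\mathbb R^d$ defines a microstate outside the $\varepsilon$-balls about these points.*

**Theorem 2.** *Let $\psi$ be as in Theorem 1, with no bounded nodal domain.*

*(a) If $\psi$ is a bound state, then for every microstate $W$ maps every nodal domain onto an interval of length $\pi\hbar$. Moreover $J=2\pi\hbar n$, where the positive integer $n$ is at most the number of nodal domains.*

*(b) Conversely, suppose that $\psi$ has a zero and that every microstate has the first property in (a). Then $\psi$ is a bound state.*

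For time parametrization we need initial values at a point, which we take to be the origin. Let $P_l$ project onto spherical harmonics of degree $l$, and write $u(r)$ for the function $\omega\mapsto u(r\omega)$ on $S^{d-1}$. The *initial values* of $\Psi$ are the harmonic series

$$
h=\sum_{l\ge0}h_l,\qquad h_l(r\omega)=r^l\lim_{s\to0}s^{-l}\,[P_l\Psi(s)](\omega). \tag{3}
$$

For smooth $\Psi$, $h_l$ is the harmonic part of the Taylor term of degree $l$. For $d=1$ this gives $h=\Psi(0)+\Psi'(0)q$. Up to a positive factor, which does not affect $W$, these are Floyd's values $W,W',W''$ at the origin.

Put $V_k(r)=P_kV(r)$ and consider the condition

$$
\sup_{0<r<\rho}\ r\sum_{k\ge0}(\rho/r)^k\|V_k(r)\|_\infty<\infty\quad\text{for every }\rho>0. \tag{M}
$$

It holds for finite sums of terms $v(|q|)p(q)$, with $p$ a polynomial and $rv(r)$ locally bounded. This covers central wells, coupled anharmonic oscillators and the diamagnetic Coulomb potential. Write $B_\rho$ for the ball of radius $\rho$ about the origin, and $\|h\|_\rho$ for the norm of $h(\rho)$ in $L^2(S^{d-1})$.

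**Theorem 3.** *(a) Assume (M). For every $E\in\mathbb C$, (3) is a bijection from solutions on $\mathbb R^d$ onto harmonic functions on $\mathbb R^d$. Its inverse $\Psi(E,h)$ is entire in $E$, and*

$$
\sup_{B_{\rho/2}}|\Psi(E,h)|\le C_\rho e^{C_\rho\sqrt{|E|}}\|h\|_\rho,\qquad \|h\|_\rho\le C_{\rho,E}\sup_{B_\rho}|\Psi(E,h)|. \tag{4}
$$

*(b) Assume (M). Let $\Psi(E_0,h^0)$ define a microstate on a compact set $X\subset B_{\rho/2}$. For real $E$ near $E_0$ and small $\|h-h^0\|_\rho$, the action $W(E,h)$ and the time $t-\tau=\partial_EW$ exist on $X$. Both are Lipschitz in $(E,h)$, uniformly on $X$.*

*(c) There is a smooth confining potential on $\mathbb R^2$ with the following property. For all small real $E-E_0\ne0$, no solution of energy $E$ has the initial values of a microstate of the ground state, whose energy is $E_0$.*

Several ideas come from earlier work. The necessity in Theorem 1(a) is akin to Schwartzman's theorem that zero-free solutions on closed manifolds with vanishing first Betti number have constant phase [9]. Lemma 1 follows the Rosay–Rudin proof of Arakelian's theorem [10]. Enciso and Peralta-Salas [11] have related results for nonnegative operators, whereas our $H-E$ is in general indefinite. Lemma 2 is a qualitative local Courant theorem in the manner of [12]. For holomorphic coefficients, prescribing (3) is the Goursat problem of [13]. For central potentials it is the usual normalization of regular partial waves.

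Section 2 illustrates the theorems on the harmonic oscillator. Section 3 proves them, and §4 collects the findings.

## 2 Isotropic Harmonic Oscillator

In this section $\hbar=m=1$ and $V=|q|^2/2$, and $H_k$ is the Hermite polynomial.

### 2.1 Reduced Action and Action Variable

The state $\psi=(|q|^2-d/2)e^{-|q|^2/2}$ has a nodal sphere. The spherical mean of any solution $\chi$ of the same energy is a regular radial solution, hence a multiple of $\psi$. So a real $\chi$ has mean zero on the nodal sphere and vanishes somewhere on it. This state has no microstate on $\mathbb R^d$.

Now take $d=2$ and $\psi=H_3(q_1)e^{-|q|^2/2}$, with $E=4$. Two solutions of this energy are

$$
\chi_1=H_4(q_1)\,e^{(q_2^2-q_1^2)/2},\qquad
\chi_2=H_8(q_1)\,(4q_2^4+12q_2^2+3)\,e^{(q_2^2-q_1^2)/2}.
$$

The nodal lines are $q_1=-\sqrt{3/2},\,0,\,\sqrt{3/2}$. On them $H_4=-24,\,12,\,-24$ and $H_8=960,\,1680,\,960$, so both solutions are partners.

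For $\chi_1$, the values of $W$ on the three lines are consecutive multiples of $\pi$. For $\chi_2$, we have $W=0$ on all three. Theorem 2 gives $J=8\pi$ and $J=4\pi$ respectively. Thus $J$ is quantized but depends on the microstate, which cannot happen for $d=1$.

### 2.2 Time Parametrization

In terms of Kummer's function, the virtual states with initial values $h$ are

$$
\Psi(E,h)=e^{-|q|^2/2}\sum_{l\ge0}{}_1F_1\!\Big(\frac l2+\frac d4-\frac E2;\ l+\frac d2;\ |q|^2\Big)h_l(q).
$$

Each term is entire in $E$, so an eigenvalue is no obstacle to differentiation. Theorem 3 obtains the same behavior when the potential couples the partial waves.

## 3 General Potential

From now on $\hbar=2m=1$ and $L=-\Delta+V-E$. In §§3.1–3.2, $E<\Sigma$.

### 3.1 General Solution of the QSHJE

Let $Q$ be the quadratic form of $L$. For open $U$, let $\lambda(U)$ be the infimum of $Q(\phi)/\|\phi\|_2^2$ over $C_c^\infty(U)$. Let $\zeta_n(q)=\zeta(q/n)$, where $\zeta$ is a cutoff equal to $1$ near the origin. Suppose that $w$ solves $Lw=0$ on an open set, vanishes on its boundary, and is extended by zero. Testing the equation with $\zeta_n^2w$ gives

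$$
Q(\zeta_nw)=\int w^2|\nabla\zeta_n|^2, \tag{5}
$$

which tends to zero if $w\in L^2$. We use three known facts.

**(F1)** Solutions are continuous, are $C^1$ off the origin, and have unique continuation. Near a zero other than the origin, a solution $\psi\not\equiv0$ equals a nonzero homogeneous harmonic polynomial up to terms of higher order [14]. On a compact set avoiding the origin, $|\psi|^{-\theta}$ is integrable for some $\theta>0$ [15]. In particular $Z$ has measure zero.

**(F2)** If $\lambda(U)>0$, there is a positive solution on $U$ (Allegretto–Piepenbrink). Since $E<\Sigma$, Persson's theorem and IMS localization give $\delta>0$ and a bounded, compactly supported $K\ge0$ with

$$
Q(\phi)+\int K\phi^2\ge\delta\|\phi\|_2^2. \tag{6}
$$

See [16].

**(F3)** If $X$ is compact with connected complement, every solution near $X$ is a uniform limit on $X$ of solutions in any prescribed ball containing $X$ [17].

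The usual duality proof of (F3) allows our singular $V$. Take a larger ball $D$ and a small ball $\beta\subset D$ outside the prescribed one. The Dirichlet inverse $\Gamma=(L+i1_\beta)^{-1}$ on $D$ exists by unique continuation. Suppose a measure $\mu$ on $X$ annihilates $\Gamma s$ for all $s$ supported in $\beta$. Then $\Gamma\mu$ vanishes on $\beta$, and hence on $D\setminus X$. A solution near $X$, once cut off, equals $\Gamma s$ with $s$ supported in $D\setminus X$, so $\mu$ annihilates it. The Hahn–Banach theorem now gives (F3).

Call a closed set $F$ *admissible* if:

1. its complement has no bounded component;
2. for all large $\rho$, the bounded components of the complement of $F\cup\overline{B_\rho}$ have bounded union;
3. $\lambda(U)>0$ for some open $U\supset F$.

**Lemma 1.** *If $F$ is admissible and $\sigma:F\to\{\pm1\}$ is locally constant, there is a real solution $\chi$ on $\mathbb R^d$ with $\sigma\chi>0$ on $F$.*

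*Proof.* Shrink $U$ so that $\sigma$ extends to a locally constant function on it. Let $g$ be a positive solution on $U$, and choose an open $U_0\supset F$ with closure in $U$. We may assume $F\ne\mathbb R^d$.

Take large concentric balls $D_1\Subset D_2\Subset\cdots$ about the origin that exhaust $\mathbb R^d$. Put $F_0=F$. For $j\ge1$, let $F_j$ be $F\cup\overline{D_j}$ together with the bounded components of its complement. By conditions 1 and 2 we can arrange that $F_j\setminus F\subset D_{j+1}$ and $D_{j+1}\not\subset F_j$.

Starting from $u_0=\sigma g$, we construct real solutions $u_j$ near $F_j$ such that

$$
|u_{j+1}-u_j|\le2^{-j-2}g\ \text{ on }F,\qquad |u_{j+1}-u_j|\le2^{-j}\ \text{ on }D_j\quad(j\ge1\text{ in the second}). \tag{7}
$$

The limit $\chi$ is then a global solution with $|\chi-\sigma g|\le g/2$ on $F$, which proves the lemma.

Suppose $u_j$ is given. The set $F_j\cap\overline{D_{j+3}}$ has connected complement. It therefore has a compact neighborhood $X$ with connected complement, lying inside the domain of $u_j$. Fix the following:

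- an open $O$ with $F\subset O\subset U_0$, inside the domain of $u_j$, such that $O\cap D_{j+3}\Subset\operatorname{int}X$;
- a cutoff $\eta\in C_c^\infty(D_{j+3})$ with $0\le\eta\le1$, equal to $1$ near $\overline{D_{j+2}}$;
- a closed ball $\beta\subset D_{j+2}\setminus F_{j+1}$.

Put $G=O\cup D_{j+2}$, a neighborhood of $F_{j+1}$. The constants below depend on these choices but not on $\varepsilon$.

By (F3), there is a real solution $p$ on a ball containing $X\cup D_{j+3}$ with $|p-u_j|\le\varepsilon$ on $X$. On $G$ set $v=\eta p+(1-\eta)u_j$. Then $S=Lv$ vanishes outside $O\cap\operatorname{supp}\nabla\eta$, and $|S|\le C\varepsilon$ by interior gradient estimates.

By (6), the Dirichlet operator $L+i1_\beta$ on $G$ is Fredholm of index zero. An element of its kernel vanishes on $\beta$, as one sees by taking the imaginary part of the form. It then vanishes on the component of $G$ containing $\beta$. It also vanishes on the other components, because they lie in $U$. So the operator is invertible.

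Put $z=\operatorname{Re}(L+i1_\beta)^{-1}S$. Then $Lz=S$ on $G\setminus\beta$ and $\|z\|_2\le C\varepsilon$. Local boundedness up to a Dirichlet boundary gives $|z|\le C\varepsilon$ on $G\cap D_{j+4}$.

Since $g$ has a positive minimum on $\overline{U_0}\cap\overline{D_{j+4}}$, we get $|z|\le C_1\varepsilon g$ on $O\cap D_{j+4}$. Consider $w=(|z|-C_1\varepsilon g)_+$ on $O$, extended by zero. It lies in $L^2$, vanishes in $D_{j+4}$, and solves $Lw=0$ where it is positive. Also $\zeta_nw\in H_0^1(U)$. By (5), $\lambda(U)\|\zeta_nw\|_2^2\to0$, so $w=0$. Thus $|z|\le C_1\varepsilon g$ on all of $O$.

The function $u_{j+1}=v-z$ is a solution near $F_{j+1}$. On $F_j$ we have $u_{j+1}-u_j=\eta(p-u_j)-z$. Hence (7) holds for small $\varepsilon$. ∎

The next two lemmas verify conditions 2 and 3 for nodal sets.

**Lemma 2.** *Suppose $\rho\ge1$ and all bounded nodal domains of $\psi$ lie in $B_\rho$. Then the bounded components of $\{|q|>\rho,\ \psi\ne0\}$ have bounded union.*

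*Proof.* Each such component touches the sphere $|q|=\rho$, since otherwise it would be a bounded nodal domain. It therefore suffices to show that only finitely many components $D$ meet the sphere $|q|=\rho+1$.

Let $A_j$ be the shell $\big||q|-\rho-1\big|<\frac14+2^{-j-2}$, and put $Y_j=\int_{D\cap A_j}\psi^2$. Apply Caccioppoli's inequality to $\psi1_D$, followed by Sobolev's inequality with a fixed exponent $s>2$. This gives

$$
Y_{j+1}\le C4^j\,|D\cap A_j|^{1-2/s}\,Y_j .
$$

By Hölder's inequality and (F1),

$$
|D\cap A_j|\le Y_j^{\theta/(2+\theta)}\Big(\int_{A_0}|\psi|^{-\theta}\Big)^{2/(2+\theta)}.
$$

Hence $Y_{j+1}\le C4^jY_j^{1+\alpha}$, with $C$ and $\alpha>0$ independent of $D$. By the standard De Giorgi iteration there is $c>0$ such that $Y_0\le c$ implies $Y_j\to0$. That is impossible, because $D$ meets the middle sphere. So every such $D$ carries more than $c$ of the finite integral $\int_{A_0}\psi^2$. ∎

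**Lemma 3.** *Condition 3 holds if $F$ is closed and of measure zero. It also holds for $F=Z\cup\Omega$, where $\Omega$ is a nodal domain with $\psi\notin L^2(\Omega)$.*

*Proof.* Otherwise there are normalized $\phi_n$, supported within $1/n$ of $F$, with $Q(\phi_n)\le1/n$. A subsequence converges weakly in the form domain and strongly in $L^2_{\rm loc}$. By (6) and lower semicontinuity, the limit $\phi$ satisfies $\int K\phi^2\ge\delta$ and $Q(\phi)\le0$. It vanishes almost everywhere off $F$, which settles the first case.

In the second case, the harmonic polynomial in (F1) takes both signs. So the complement of $\Omega$ has positive lower density at each point of $Z\setminus\{0\}$. Quasi-every point is a Lebesgue point of $\phi$, and hence $\phi=0$ quasi-everywhere off $\Omega$. It follows that $\phi\in H_0^1(\Omega)$ [18].

On $C_c^\infty(\Omega)$ one has $Q(\phi)=\int_\Omega\psi^2|\nabla(\phi/\psi)|^2$. By cutting off and using Fatou's lemma, this extends to our $\phi$ as the inequality "$\ge$". Therefore $\phi$ is a nonzero multiple of $\psi$ on $\Omega$, contradicting $\psi\notin L^2(\Omega)$. ∎

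We also need the following form of Courant's argument:

$$
\text{if }\psi\in L^2(\Omega)\text{ for every nodal domain }\Omega,\text{ then there are finitely many nodal domains.} \tag{8}
$$

Indeed, by (5) the disjointly supported functions $\zeta_n\psi1_\Omega$ have Rayleigh quotients for $H$ tending to $E<\Sigma$. The min–max principle bounds their number.

*Proof of Theorem 1(a).* Suppose that $\psi$ has a microstate and a bounded nodal domain $\Omega$. Since $d\ge2$, the complement of $\overline\Omega$ has exactly one unbounded component $G$. The closed connected sets $\overline G$ and $\mathbb R^d\setminus G$ cover $\mathbb R^d$. Their intersection $\partial G$ is connected, because $\mathbb R^d$ is unicoherent.

As $\partial G\subset Z$, the action $W$ equals a single constant $c\in\pi\mathbb Z$ on $\partial G$. Test the second equation of (1) with $W-c$ on the bounded open set $\mathbb R^d\setminus\overline G$. This gives $W=c$ there. Hence $\psi=0$ on $\Omega$, a contradiction.

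Conversely, suppose there is no bounded nodal domain. Let $F$ consist of $Z$ and any $N$ further points. By Lemmas 2 and 3, $F$ is admissible. Lemma 1 supplies a solution $\chi$ with the prescribed signs on $Z$ and arbitrary signs at the $N$ points. Then $\chi+i\psi$ has no zeros. Choosing opposite signs for $\chi/\psi$ at two of the points makes $\chi$ a partner.

In a space of dimension less than $N$, the values at $N$ points obey a linear relation, and this forbids some pattern of signs. So the partners span an infinite-dimensional space. ∎

*Proof of Theorem 1(b).* We may assume $b\ge1$ and $\varepsilon$ small. By (8) there are finitely many nodal domains, and their closures cover $\mathbb R^d$. Join two domains when their closures meet. The resulting graph is connected and contains an unbounded domain.

For each bounded domain, choose a neighbor one step closer to the set of unbounded domains, and choose a common boundary point of the two. Let $F$ be $Z$ with the open $\varepsilon$-balls about these $b$ points removed.

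The balls link every bounded domain to an unbounded one, so condition 1 holds. Lemmas 2 and 3 give conditions 2 and 3. Take $\chi>0$ on $F$. Outside the balls, $\Psi=\chi+i\psi$ omits the ray $(-\infty,0]$, so $W=\operatorname{Arg}\Psi$ is single-valued there. It is nonconstant, since $\chi$ is not a multiple of $\psi$. ∎

### 3.2 Quantization

*Proof of Theorem 2(a).* Fix a nodal domain $\Omega$. After a shift of $W$ by a multiple of $\pi$, we have $0<W<\pi$ and $|\psi|=R\sin W$ on $\Omega$.

Suppose that $\sup_\Omega W<\pi$. Then $W=0$ on $\partial\Omega$, and $RW\le C|\psi|$ on $\Omega$. Testing the second equation of (1) with $\zeta_n^2W1_\Omega$ gives

$$
\int_\Omega R^2\zeta_n^2|\nabla W|^2\le4\int_\Omega R^2W^2|\nabla\zeta_n|^2\le C\int_\Omega\psi^2|\nabla\zeta_n|^2\longrightarrow0 .
$$

So $W$ is constant on $\Omega$. By unique continuation $\chi$ is a multiple of $\psi$, which is excluded. The same argument applied to $\pi-W$ gives $\inf_\Omega W=0$.

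By (8), the number $\nu$ of nodal domains is finite, and their union is dense. The closure of the interval $W(\mathbb R^d)$ is therefore a union of at most $\nu$ intervals $[j\pi,(j+1)\pi]$. Equation (2) gives the claim. ∎

*Proof of Theorem 2(b).* Suppose $\psi\notin L^2$. By (8), there is a nodal domain $\Omega$ with $\psi\notin L^2(\Omega)$. The complement of $F=Z\cup\Omega$ consists of the other nodal domains. By Lemmas 2 and 3, $F$ is admissible.

Take $\chi>0$ on $F$. Since $Z\ne\emptyset$, this $\chi$ is a partner. On $\Omega$ the function $\chi+i\psi$ stays in one quadrant. So $W(\Omega)$ has length at most $\pi/2$, contrary to the hypothesis. ∎

### 3.3 Continuity with respect to Energy

*Proof of Theorem 3(a).* Fix $\rho$. Unmarked norms are those of $L^2(S^{d-1})$. Applying (M) with $2\rho$ shows that

$$
M_\rho=\sup_{r<\rho}\ r\sum_k(2k+1)(\rho/r)^k\|V_k(r)\|_\infty<\infty .
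$$

We have $P_lV_kP_j=0$ unless $|l-j|\le k$. Each of the $2k+1$ remaining diagonals of the multiplication operator $V_k$ has norm at most $\|V_k\|_\infty$. Suppose that positive weights satisfy $a_l/a_j\le(\rho/r)^{|l-j|}$, and put $A=\sum a_lP_l$. Then

$$
\|A(V(r)-E)A^{-1}\|\le\gamma/r,\qquad \gamma=M_\rho+\rho|E|. \tag{9}
$$

*Construction of $\Psi(E,h)$.* Let $T(r)$ be the operator in (9) for the weights $a_l=(\rho/r)^l$. Write $P_lu(r)=(r/\rho)^lf_l(r)$ and $f=\sum f_l$. The equation $Lu=0$ becomes

$$
f_l''+\frac{2l+d-1}{r}f_l'=P_lT(r)f .
$$

The nonconstant homogeneous solutions are unbounded at $r=0$. So for bounded $f$ the system is equivalent to

$$
f_l(r)=f_l(0)+\int_0^r\kappa_l(r,s)\,P_lT(s)f(s)\,ds,\qquad
\kappa_l(r,s)=\int_s^r(s/x)^{2l+d-1}dx\le s\log\frac rs. \tag{10}
$$

By (3), $f(0)=h(\rho)$.

Since $\int_0^rs^n\log(r/s)\,ds=r^{n+1}/(n+1)^2$, the $n$th term of the Picard series is at most $(\gamma r)^n\|h\|_\rho/n!^2$. Hence (10) has exactly one bounded solution. It is entire in $E$ and satisfies $\|f\|\le e^{2\sqrt{\gamma\rho}}\|h\|_\rho$.

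For $r\le\rho/2$, the factors $(r/\rho)^l$ and the bound $\|f_l\|_\infty\le C(1+l)^d\|f_l\|$ give the first inequality of (4). The function $u$ solves $Lu=0$ off the origin. Being bounded, it solves the equation across the origin too. By uniqueness, different values of $\rho$ give the same $u$. This defines $\Psi(E,h)$ on $\mathbb R^d$.

*Every solution arises in this way.* Let $u$ be a solution on $\mathbb R^d$. We must show that its $f$ is bounded. For $l\ge1$, the radial Dirichlet Green function of $B_\rho$ gives

$$
P_lu(r)=(r/\rho)^lP_lu(\rho)-\int_0^\rho G_l(r,s)\,P_l[(V-E)u](s)\,ds,
$$

where

$$
0\le G_l(r,s)\le\frac{s}{2l}\min\{1,(r/s)^l\}.
$$

Use the truncated weights $a_l(r)=\min\{N,(\rho/r)^l\}$, with $N\ge1$. They satisfy the hypothesis of (9), and $a_l(r)G_l(r,s)\le s\,a_l(s)/2l$.

Put $\mu=\sup_{r<\rho}\|A(r)u(r)\|$, which is finite, and $y(s)=A(s)(V(s)-E)u(s)$. By (9), $s\|y(s)\|\le\gamma\mu$. The Green representation yields

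$$
\mu\le C\sup_{B_\rho}|u|+\int_0^\rho s\,\Big\|\sum_{l\ge1}\frac{P_ly(s)}{2l}\Big\|\,ds .
$$

Choose $s_0\in(0,\rho)$ and an integer $l_0$ with $\gamma(s_0+\rho/l_0)\le1$. Split the integral into three parts.

- The range $s<s_0$ contributes at most $\gamma\mu s_0/2$.
- For $s\ge s_0$, the modes $l>l_0$ contribute at most $\gamma\mu\rho/2l_0$.
- The remaining modes have weights at most $(\rho/s_0)^{l_0}$. They contribute at most $C\sup_{B_\rho}|u|$, with $C$ independent of $N$.

Thus $\mu\le C\sup_{B_\rho}|u|$, uniformly in $N$. Letting $N\to\infty$ shows that $f$ is bounded, so it satisfies (10).

The limits (3) therefore exist, and Fatou's lemma gives the second inequality of (4). As $\rho$ is arbitrary, $h$ is harmonic on $\mathbb R^d$. By uniqueness in (10), $u=\Psi(E,h)$. ∎

### 3.4 Time Parametrization

*Proof of Theorem 3(b).* Write $\Psi^0=\Psi(E_0,h^0)$, with action $W^0$. The map $\Psi(E,h)$ is linear in $h$ and entire in $E$. By (4) and Cauchy's estimates, $\Psi$ and $\partial_E\Psi$ are Lipschitz on bounded sets of $(E,h)$, uniformly on $X$.

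Near $(E_0,h^0)$ we therefore have $|\Psi-\Psi^0|\le|\Psi^0|/2$ on $X$. Restoring $\hbar$, the virtual action and its time are

$$
W=W^0+\hbar\operatorname{Arg}\frac{\Psi}{\Psi^0},\qquad
t-\tau=\frac{\partial W}{\partial E}=\hbar\operatorname{Im}\frac{\partial_E\Psi}{\Psi}. \tag{11}
$$

Both are Lipschitz, because $|\Psi|$ is bounded below. ∎

By part (a), the microstate determines $h^0$, and $h^0$ determines the virtual states. So the time (11) is unique. At the eigenvalue it is defined on the whole domain of the microstate, and it is the locally uniform limit of the virtual times. On the nodal set it equals $\hbar\,\partial_E\psi/\chi$, which displays its dependence on the microstate.

*Proof of Theorem 3(c).* Put $z=q_1+iq_2$. Choose a smooth positive function $\psi$ of $|z-1|$ such that:

- $\psi=2-\log|z-1|$ on the annulus $\frac12<|z-1|<2$, which contains the origin;
- $\psi=e^{-|z-1|^2}$ for large $|z|$.

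Set $V=\Delta\psi/\psi$. This potential is smooth and confining, and it vanishes on the annulus. Its ground state is $\psi$, with $E_0=0$. By Theorem 1, $\psi$ has microstates.

Put $\Phi_0=2-\log(1-z)$ and $\Phi_{n+1}(z)=\int_0^z\Phi_n$. For real $E$, Vekua's series [19]

$$
u=\operatorname{Re}\sum_{n\ge0}\frac{(-E\bar z/4)^n}{n!}\,\Phi_n(z)
$$

solves $\Delta u+Eu=0$ near the origin. The terms with $n\ge1$ are divisible by $|z|^2$, so $u$ has the initial values of $\psi$. It is the only such local solution. Indeed, the lowest Taylor term of the difference of two such solutions would be harmonic, and hence zero.

The series continues analytically along every path in the annulus, with convergence locally uniform in $E$. We have $\Phi_1=3z+(1-z)\log(1-z)$. One positive circuit around $z=1$ therefore changes $u$ by

$$
-\frac{\pi E}{2}\operatorname{Im}z+O(E^2).
$$

For small $E\neq0$ this does not vanish identically. But a global solution is single-valued and real-analytic on the annulus. So none has the initial values of $\psi$. Taking imaginary parts, none has the initial values of a microstate $\chi+i\psi$. ∎

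## 4 Findings and Conclusions

### 4.1 Findings

Floyd's expectation [5] of uncountably many microstates in higher dimensions is correct exactly for the bound states without a bounded nodal domain. Every ground state qualifies. A separated state of a central potential qualifies if and only if it has no radial node. The real $2p$ states of hydrogen thus have global microstates, and the $2s$ state has none. The obstruction is absent for $d=1$, where a bounded nodal domain has a disconnected boundary.

Milne quantization needs neither integrability nor separation of variables. Each nodal domain of a bound state carries exactly $\pi\hbar$ of reduced action. Among sign-changing solutions with $E<\Sigma$ and no bounded nodal domain, this property, required of all microstates, characterizes the bound states.

### 4.2 Conclusions

Under (M), Jacobi's theorem gives a well-posed time for every bound state in every dimension $d\ge2$. This time is defined on all of $\mathbb R^d$ when there is no bounded nodal domain. Otherwise it is defined outside finitely many arbitrarily small balls. Smoothness of the potential cannot replace (M).

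We do not claim that (M) is necessary, that $\nabla W$ never vanishes, or that time is monotone. The virtual states are shown to be free of zeros only on compact sets, for an interval of energies that depends on the set.
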